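\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title[A pro-$p$ counterexample]{The Lubotzky--Weiss conjecture fails for pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lubotzky and Weiss conjectured that an infinite compact group cannot have both a finitely generated dense amenable subgroup and a dense subgroup with Kazhdan's property $(\mathrm{T})$. The known counterexamples are built from non-abelian finite simple groups, by a method which cannot work for $p$-groups. We show that the conjecture fails for pro-$p$ groups, for every prime $p\geq 971$. The Kazhdan subgroup can contain any prescribed countable residually-$p$ group, with the pro-$p$ group and the amenable subgroup kept fixed. As a consequence, there is a tower of finite $p$-groups whose Cayley graphs are expanders for one pair of generators and have property A for another.
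\end{abstract}

\maketitle

\section{Introduction}

Lubotzky and Weiss \cite{LW} asked to what extent expansion belongs to a family of finite groups, rather than to its generators. The strongest reason for expansion is that the generators come from a group with property $(\mathrm{T})$. The strongest reason against it is that they come from an amenable group. (See \cite{BHV} for both notions.) They predicted that these two situations never occur together \cite[Conjecture~5.4]{LW}.

\begin{conjecture}[Lubotzky--Weiss]\label{conj:LW}
A compact group is finite if it has a finitely generated dense amenable subgroup and also a dense subgroup with property $(\mathrm{T})$.
\end{conjecture}

Dense subgroups are always regarded as discrete groups. Counterexamples of the form $\prod_m \mathrm{SL}(3m,\F)$ are due to Ershov and Jaikin-Zapirain, who built on \cite{Kas}; Kassabov found a counterexample independently. See \cite[Subsection~6.3]{EJ}. Mimura \cite{Mim} proved that the Kazhdan subgroup of such a product can contain any countable residually finite group. Kionke and Schesler showed that amenability is not determined by the profinite completion \cite{KS1}, and that an amenable group can form a Grothendieck pair with a group having property $(\tau)$ \cite[Theorem~10.2]{KS2}.

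All of these constructions rest on finite perfect groups. To our knowledge, no counterexample to Conjecture~\ref{conj:LW} was known among pro-$p$ groups, or even among prosolvable groups. We construct one.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $p\geq 971$ be a prime. There exist an infinite pro-$p$ group $G$ and subgroups $\Lambda\leqslant\Gamma$, both dense in $G$, such that
\begin{enumerate}[$(i)$]
\item $\Lambda$ is amenable and is generated by $18$ elements of order $p$;
\item $\Gamma$ has property $(\mathrm{T})$.
\end{enumerate}
\end{theorem}

Both groups are explicit, and $\Gamma$ is obtained from $\Lambda$ by adjoining $15$ commuting elements of order $p$. Theorem~\ref{thm:two} gives a version with two generators.

There were two good reasons to expect Conjecture~\ref{conj:LW} to survive for pro-$p$ groups.
\begin{enumerate}[$(a)$]
\item In \cite{EJ} and \cite{Mim}, the amenable group is dense because it contains a dense locally finite subgroup. In a finitely generated pro-$p$ group, density is decided in the finite Frattini quotient, and this rules out every construction of that kind. In fact, the conjecture is \emph{true} for pro-$p$ groups if ``amenable'' is replaced by ``elementary amenable''; see Proposition~\ref{prop:EA}.
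\item The standard pro-$p$ groups with a dense Kazhdan subgroup have no finitely generated dense amenable subgroup. For the infinite linear ones this follows from the Tits alternative. For the Golod--Shafarevich ones it follows from the work of Ershov \cite{Er}.
\end{enumerate}

Expansion of finite groups is known to depend on the generators, by Alon, Lubotzky and Wigderson \cite{ALW}; see \cite{ES} for a recent strengthening. Their groups involve $\mathrm{SL}(2,\mathbb{F}_q)$ or symmetric groups. We obtain this dependence for \emph{nilpotent} groups.

\begin{corollary}\label{cor:finite}
Let $p\geq 971$ be a prime.
\begin{enumerate}[$(1)$]
\item Some just infinite pro-$p$ group is a counterexample to Conjecture~$\ref{conj:LW}$.
\item There is an infinite pro-$p$ group $\tilde G=\varprojlim G_m$, with the $G_m$ finite quotients of $\tilde G$, such that the following holds. For every open normal subgroup $N$ of $\tilde G$, there are two topologically generating pairs of $\tilde G$ which are congruent modulo $N$. For the first pair, the Cayley graphs of the $G_m$ are expanders. For the second, their coarse disjoint union has Yu's property~A; in particular, they are not expanders.
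\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Corollary~$\ref{cor:finite}$, assuming Theorems~$\ref{thm:main}$ and $\ref{thm:two}$]
Every infinite finitely generated pro-$p$ group has a just infinite quotient. Amenability and property $(\mathrm{T})$ pass to quotients, so $(1)$ follows.

For $(2)$, take $\tilde G$ from Theorem~\ref{thm:two}, together with a pair generating a dense Kazhdan subgroup. This pair gives expanders. Choose a pair in the dense amenable subgroup which is congruent to it modulo the intersection of $N$ with the Frattini subgroup. The new pair generates a dense amenable subgroup of $\tilde G$, and box spaces of amenable groups have property~A \cite[Section~4.4]{NY}.
\end{proof}

Pairs which are congruent modulo the Frattini subgroup give the same generators of the graded Lie algebra of the lower $p$-central series. Thus this Lie algebra, even with its generators marked, does not detect expansion.

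Our second theorem is the pro-$p$ form of Mimura's theorem. The group $G$ does not depend on $H$.

\begin{theorem}[Variety of dense Kazhdan subgroups]\label{thm:embed}
The groups in Theorem~$\ref{thm:main}$ can be chosen with the following property. For every countable residually-$p$ group $H$, there is a group $\Gamma_H$ with $\Gamma\leqslant\Gamma_H\leqslant G$ which has property $(\mathrm{T})$, is generated by $63$ elements, and whose commutator subgroup contains a copy of $H$.
\end{theorem}

\begin{remark}
Neither hypothesis on $H$ can be dropped, since a subgroup of a finitely generated subgroup of a pro-$p$ group is countable and residually-$p$.
\end{remark}

Our groups act on the states of an infinite acyclic network, whose nodes hold elements of $\F$. A generator adds to each node of one colour a fixed function of the inputs of that node. If all the functions in a large space are allowed, then we get a Kazhdan group. If one carefully chosen function is allowed for each colour, then the closure is unchanged, but signals travel through the network so slowly that the group is amenable.

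We borrow several tools. Property $(\mathrm{T})$ comes from the angle criterion of Dymara and Januszkiewicz \cite{DJ}, in the form given in \cite{EJ}. This criterion was applied to cyclically arranged polynomial shears by Caprace and Kassabov \cite{CK}; see also \cite{BK}. In the proof of amenability, we pass from a function of small energy to a product vector on a space of subsets. That device is due to Juschenko and Monod \cite{JM}; see also \cite{JNS}. The embedding of $H$ uses the Whitehead lemma and a wreath product argument of Hall \cite{Hall}, both of which appear in \cite{Mim}.

Section~\ref{sec:T} defines the network and proves property $(\mathrm{T})$. Section~\ref{sec:main} constructs $\Lambda$ and proves Theorem~\ref{thm:main}. Section~\ref{sec:embed} proves Theorem~\ref{thm:embed}, and Section~\ref{sec:remarks} contains complements.

Throughout, $p$ is an odd prime and $\N=\{0,1,2,\dots\}$. Groups act on the left, and $[g,h]=g^{-1}h^{-1}gh$. The symbol $\one[\,\cdot\,]$ equals $1$ if the condition in brackets holds and $0$ otherwise. We write $\nu$ for the $2$-adic valuation.

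\section{Kazhdan groups attached to a network}\label{sec:T}

Consider the ordered set of \emph{nodes}
\[
V=\{a_0<b_0<c_0<a_1<b_1<c_1<\cdots\},
\]
and let $\Omega=\F^V$. The nodes $a_n,b_n,c_n$ form \emph{level} $n$. Let $\mathbf{W}$ be the group of all transformations of $\Omega$ which add to each coordinate $x_v$ a function of the coordinates $x_u$ with $u<v$. It acts on each finite initial segment of coordinates as an iterated wreath product of groups of order $p$. It is the inverse limit of these groups, so it is a pro-$p$ group.

\begin{definition}[The network]\label{def:network}
For $k\in\N$, put $j_k=5(2^k-1)$. A level $n=5m+2+\tau$ with $m\in\N$ and $\tau\in\{0,1\}$ is called a \emph{cut level}. Its \emph{sign} is $\tau(n)=\tau$, its \emph{order} is $k=\nu(m+1)$, and its \emph{source} is the level $\sigma(n)=j_k$. Note that $\sigma(n)\leq 5m<n$.

Each node has an ordered list of \emph{inputs}. At level $0$ the lists are empty. For $n\geq1$ they are
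\[
a_n:\ (a_{n-1},b_{n-1}),\qquad b_n:\ (a_{n-1},b_{n-1},a_n),\qquad c_n:\ (c_{n-1}),
\]
and if $n$ is a cut level, then we append $(a_{\sigma(n)},b_{\sigma(n)})$ to each of the three lists.

A \emph{class} consists of all nodes with a given letter and a given level modulo $5$; there are $15$ classes. A \emph{colour} is either a single node of level $0$, or the set of nodes of positive level in a class; there are $18$ colours.
\end{definition}

Say that a class $B$ \emph{reads} a class $A$ if some node of $B$ has an input in $A$. All sources are divisible by $5$, so the following two facts are immediate.
\begin{enumerate}[(N1)]
\item All nodes of a colour $\kappa$ have the same number $r(\kappa)$ of inputs. The class of the $i$-th input depends only on $\kappa$ and $i$. These $r(\kappa)$ classes differ from each other and from the class containing $\kappa$.
\item No two classes read each other.
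\end{enumerate}

For each colour $\kappa$ we define a vector space $M_\kappa$ of functions $\F^{r(\kappa)}\to\F$. If $\kappa$ consists of nodes $c_n$ with $n\geq1$, then $M_\kappa$ consists of the polynomials of degree at most $2$ in the first variable, whose coefficients are arbitrary functions of the other variables. For every other colour, $M_\kappa$ consists of all functions. In all cases, $M_\kappa$ is invariant under the operator $T_i$ which translates the $i$-th variable by $1$.

For $f\in M_\kappa$, the \emph{gate} $g_{\kappa,f}\in\mathbf{W}$ adds to $x_v$ the value of $f$ at the inputs of $v$, simultaneously for all $v\in\kappa$. By (N1),
\[
X_\kappa=\{g_{\kappa,f}:f\in M_\kappa\}
\]
is a finite group isomorphic to $M_\kappa$. We define
\[
\Gamma=\langle X_\kappa:\kappa\text{ a colour}\rangle,\qquad G=\text{the closure of $\Gamma$ in $\mathbf{W}$}.
\]

Let $U\leqslant\mathbf{W}$ be the group of lower unitriangular linear transformations of the coordinates $(x_{c_n})_{n\in\N}$. Let $U_{\mathrm{fin}}$ be its dense subgroup of matrices which differ from the identity in finitely many entries.

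\begin{lemma}\label{lem:U}
We have $U_{\mathrm{fin}}\leqslant[\Gamma,\Gamma]$. Hence $U\leqslant G$, and $G$ is infinite.
\end{lemma}

\begin{proof}
Let $z_n$ add $1$ to the single coordinate $x_{c_n}$. For $n\geq1$, let $u_n$ add $x_{c_{n-1}}$ to that coordinate. Then $z_0\in\Gamma$. Suppose that $z_{n-1}\in\Gamma$. Let $q$ be the gate, for the colour of $c_n$, given by the function $w(w-1)/2$ of the first variable $w$. The node $c_{n-1}$ is an input of $c_n$ and of no other node. Therefore $[q,z_{n-1}]=u_n$ and $[u_n,z_{n-1}]=z_n$. By induction, every $u_n$ lies in $[\Gamma,\Gamma]$. These elements generate $U_{\mathrm{fin}}$.
\end{proof}

For Theorem~\ref{thm:embed} we need some overgroups of $\Gamma$. Divide the coordinates $x_{c_n}$ into five \emph{registers}
\[
\xi_i=(x_{c_{5m+i}})_{m\in\N}\in\F^{\N},\qquad 0\leq i\leq4.
\]
Let $R$ be the ring of lower triangular $\N\times\N$ matrices over $\F$. Let $t\in R$ be the shift, so that $tR$ is the ideal of strictly lower triangular matrices. For $i\neq j$ and $r\in R$, let $e_{i,j}^r$ add $r\xi_j$ to $\xi_i$. It lies in $U$ if $i>j$ or $r\in tR$. For a finite-dimensional subspace $D\subseteq R$ containing $1$, put
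\[
Z_i=\{e_{i+1,i}^r:r\in D\}\quad(0\leq i\leq3),\qquad Z_4=\{e_{0,4}^{tr}:r\in D\},
\]
and let $\Gamma_D=\langle\Gamma,Z_0,\dots,Z_4\rangle$. By Lemma~\ref{lem:U}, we have $\Gamma\leqslant\Gamma_D\leqslant G$. If $D=\F\cdot1$, then the $Z_i$ consist of gates, so $\Gamma_D=\Gamma$.

The goal of this section is the following.

\begin{proposition}\label{prop:T}
If $p\geq971$, then $\Gamma_D$ has property $(\mathrm{T})$ for every $D$.
\end{proposition}

Subgroups $X,X'$ of a group are \emph{$\varepsilon$-orthogonal} if the following holds in every unitary representation of $\langle X,X'\rangle$ without non-zero invariant vectors: $|\langle v,v'\rangle|\leq\varepsilon\|v\|\|v'\|$ whenever $v$ is fixed by $X$ and $v'$ is fixed by $X'$. Commuting subgroups are $0$-orthogonal.

\begin{theorem}[{\cite[Theorem~1.2]{EJ}}]\label{thm:EJ}
Suppose that a group is generated by $n$ finite subgroups which are pairwise $\varepsilon$-orthogonal for some $\varepsilon<1/(n-1)$. Then it has property $(\mathrm{T})$.
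\end{theorem}

\begin{lemma}\label{lem:angle}
Let $X,X'$ be finite subgroups of a group, and suppose that $N=\langle g^{-1}X'g:g\in X\rangle$ is an elementary abelian $p$-group. Assume that for every non-zero homomorphism $\chi\colon N\to\F$, the proportion of $g\in X$ with $\chi(g^{-1}X'g)=0$ is at most $\rho$. Then $X$ and $X'$ are $\sqrt\rho$-orthogonal.
\end{lemma}

\begin{proof}
Take a unitary representation of $\langle X,X'\rangle=NX$ without non-zero invariant vectors, and let $v$ be fixed by $X$. Write $v=\sum_\chi v_\chi$, where $N$ acts on $v_\chi$ by the character $\exp(2\pi i\chi/p)$. The group $X$ permutes the $v_\chi$ according to its action on the characters of $N$. In particular, $v_0$ is invariant, so $v_0=0$. Let $P$ be the projection onto the vectors fixed by $X'$. For every $g\in X$,
\[
\|Pv\|^2=\sum_{\chi(X')=0}\|v_\chi\|^2=\sum_{\chi(g^{-1}X'g)=0}\|v_\chi\|^2.
\]
Averaging over $g$ gives $\|Pv\|^2\leq\rho\|v\|^2$.
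\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop:T}$]
The group $\Gamma_D$ is generated by the $23$ finite groups $X_\kappa$ and $Z_i$. We show that any two of them, say $X$ and $X'$, are $\sqrt{2/p}$-orthogonal. This suffices by Theorem~\ref{thm:EJ}, because $p>2\cdot22^2=968$.

Write each element as $g(x)=x+\hat g(x)$. There is a class $A$ such that, for all $g\in X$, the vector $\hat g(x)$ is supported on $A$ and depends only on coordinates in classes read by $A$. Let $B$ be the corresponding class for $X'$. If neither class reads the other, then $X$ and $X'$ commute. By (N1) and (N2), we may therefore assume that $B$ reads $A$, that $A\neq B$, and that $A$ does not read $B$. Then
\begin{equation}\label{eq:conj}
g^{-1}hg(x)=x+\hat h(gx)\qquad(g\in X,\ h\in X').
\end{equation}
Let $\mathcal A$ be the group of all transformations which add to the coordinates in $B$ functions of the coordinates outside $B$. It is a vector space over $\F$, and we write it additively. By \eqref{eq:conj}, it contains the group $N$ of Lemma~\ref{lem:angle}.

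Let $\chi\colon N\to\F$ be non-zero, and extend it linearly to $\mathcal A$. Define
\[
\Psi\colon X\to\mathrm{Hom}(X',\F),\qquad\Psi(g)(h)=\chi(g^{-1}hg).
\]
The map $\Psi$ is not identically zero. We must show that it vanishes on a proportion at most $2/p$ of $X$.

\smallskip
\emph{Case 1: the class $A$ has letter $c$.} For $h\in X'$, each coordinate of $\hat h$ is a polynomial of degree at most $2$ in the coordinates in $A$. Also, $gx=x+\hat g(x)$ depends affinely on $g$, where $X$ is viewed as a vector space. By \eqref{eq:conj}, the function $g\mapsto\Psi(g)(h)$ is a polynomial of degree at most $2$ on $X$. It is non-zero for some $h$, and the Schwartz--Zippel lemma gives the bound $2/p$.

\smallskip
\emph{Case 2: the class $A$ has letter $a$ or $b$.} Then $X=X_\kappa$, and $M_\kappa$ is the space of all functions on $Y=\F^{r(\kappa)}$. If $X'$ is some $Z_i$, or belongs to a colour of level $0$, then it commutes with $X$. So let $X'=X_{\kappa'}$, where $\kappa'$ is not of level $0$. By (N1), there is a unique $i$ such that the $i$-th inputs of the nodes of $\kappa'$ lie in $A$. Put $T=T_i$.

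For $y\in Y$ and $f\in M_{\kappa'}$, define $E_y(f)\in\mathcal A$ as follows. At a node $v\in\kappa'$, it adds the value of $f$ at the inputs of $v$, provided that the $i$-th input $u$ of $v$ lies in $\kappa$ and the inputs of $u$ have the values $y$. In all other cases it adds $0$. The map $E_y$ is linear. For $g=g_{\kappa,s}$ with $s\in\F^Y$, formula \eqref{eq:conj} reads
\[
g^{-1}g_{\kappa',f}\,g=g_{\kappa',f}+\sum_{y\in Y}E_y\bigl((T^{s(y)}-1)f\bigr).
\]
Identify $X'$ with $M_{\kappa'}$, and put $\ell_y=\chi\circ E_y$. Then
\[
\Psi(g_{\kappa,s})=\chi|_{X'}+\sum_{y\in Y}\bigl(\ell_y\circ T^{s(y)}-\ell_y\bigr).
\]
If every $\ell_y$ is $T$-invariant, then $\Psi$ is constant, so it vanishes nowhere. Otherwise, choose $y$ such that $\ell_y$ is not $T$-invariant. Since $T^p=1$ and $p$ is prime, the $p$ functionals $\ell_y\circ T^e$, $e\in\F$, are distinct. Once the other values of $s$ are fixed, at most one value of $s(y)$ makes $\Psi$ vanish. This gives the bound $1/p$.
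\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:main}

For $x\in\Omega$, write $y_n=(x_{a_n},x_{b_n})\in\F^2$. We single out two \emph{triggers},
\[
\theta_0=(1,0)\qquad\text{and}\qquad\theta_1=(1,1).
\]
Put $\epsilon_n=\one[y_{\sigma(n)}=\theta_{\tau(n)}]$ if $n$ is a cut level, and $\epsilon_n=1$ otherwise.

\begin{definition}\label{def:Lambda}
For each colour $\kappa$, let $s_\kappa\in X_\kappa$ be the gate which adds the following amounts to the nodes of $\kappa$. At a node of level $0$ it adds $1$. For $n\geq1$, it adds
\begin{align*}
&\epsilon_n\cdot\one[y_{n-1}=\theta_0]&&\text{at }a_n,\\
&\epsilon_n\cdot\one[y_{n-1}=\theta_1]\cdot\one[x_{a_n}=0]&&\text{at }b_n,\\
&\epsilon_n\cdot x_{c_{n-1}}^2&&\text{at }c_n.
\end{align*}
Let $S$ be the set of these $18$ gates, and let $\Lambda=\langle S\rangle$.
\end{definition}

Here is the idea. A subgroup which maps onto the abelianization of $\Gamma$ is dense in $G$. This allows us to use gates which act at only one value of their inputs, and to choose that value. With the choice above, $y_{n+1}$ can travel from one trigger to the other only if $y_n$ makes a round trip. As a result, the electrical conductance between the two triggers tends to zero along the levels.

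This explains the failure of expansion, but it does not yet give amenability, because the generators keep acting at all later levels. The cut levels remove this difficulty. While the source $j_k$ avoids one of its triggers, infinitely many levels are switched off, and what remains of the generators generates a finite group.

\begin{lemma}\label{lem:dense}
The group $\Lambda$ is dense in $G$. The group $\Gamma$ is generated by $S$ and $15$ commuting elements of order $p$.
\end{lemma}

\begin{proof}
For a class $A$, let $z_A$ add $1$ to all coordinates in $A$. It is a product of at most two gates with constant functions, so $z_A\in\Gamma$. If $A$ is the class of the $i$-th inputs of $\kappa$, then (N1) gives
\begin{equation}\label{eq:translate}
z_A^{-1}g_{\kappa,f}\,z_A=g_{\kappa,T_if}.
\end{equation}
Hence $g_{\kappa,f}\in[\Gamma,\Gamma]$ for all $f\in M_\kappa^0=\sum_i(T_i-1)M_\kappa$.

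The space $M_\kappa$ is a tensor product of spaces of functions of one variable. Each factor is either the space of all functions or the space of polynomials of degree at most $2$. In the first case, the image of $T-1$ consists of the functions with sum zero, and the cokernel is spanned by the indicator of any point. In the second case, the cokernel is spanned by $w^2$. The function $f_\kappa$ which defines $s_\kappa$ is a tensor product of such spanning elements. So $M_\kappa=\F f_\kappa+M_\kappa^0$, and therefore $\Gamma=\Lambda[\Gamma,\Gamma]$. A subgroup of a finite $p$-group which maps onto the abelianization is the whole group. Thus $\Lambda$ maps onto every continuous finite quotient of $G$.

Finally, the translates of $f_\kappa$ span $M_\kappa$, since this holds in each tensor factor. By \eqref{eq:translate}, the set $S$ and the $15$ elements $z_A$ generate $\Gamma$.
\end{proof}

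The inputs of $a_n$ and $b_n$ have letter $a$ or $b$, and level at most $n$. Hence $\Lambda$ acts on the finite set $\Omega_n=(\F^2)^{n+1}$, in such a way that the map
\[
\pi_n\colon\Omega\to\Omega_n,\qquad x\mapsto(y_0,\dots,y_n),
\]
is equivariant. For $\tau\in\{0,1\}$, let $\Theta_{n,\tau}\subseteq\Omega_n$ be the set on which $y_n=\theta_\tau$. We stress that the sum in the next lemma is \emph{not} divided by $|\Omega_n|$.

\begin{lemma}[Decay of conductance]\label{lem:energy}
There are functions $\varphi_n\colon\Omega_n\to[0,1]$ such that $\varphi_n=\tau$ on $\Theta_{n,\tau}$ for $\tau\in\{0,1\}$, and
\[
\sum_{\omega\in\Omega_n}\bigl(\varphi_n(s\omega)-\varphi_n(\omega)\bigr)^2\leq p^2\,2^{-n}\qquad\text{for all }s\in S.
\]
\end{lemma}

\begin{proof}
Define real functions on $\F^2$ by
\[
\alpha(a,b)=\begin{cases}0&\text{if }b=0,\\1&\text{if }b=1,\\1/2&\text{otherwise,}\end{cases}
\qquad
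\beta(a,b)=\begin{cases}1/2&\text{if }a=0,\\\alpha(a,b)&\text{if }a\neq0.\end{cases}
\]
Both take the value $\tau$ at $\theta_\tau$. They differ only at $(0,0)$ and $(0,1)$, so
\begin{equation}\label{eq:half}
\sum_{y\in\F^2}(\beta(y)-\alpha(y))^2=\tfrac12.
\end{equation}
Put $\varphi_0=\alpha$. For $\omega\in\Omega_n$ and $y\in\F^2$, put
\[
\varphi_{n+1}(\omega,y)=(1-\varphi_n(\omega))\,\alpha(y)+\varphi_n(\omega)\,\beta(y).
\]
These functions take values in $[0,1]$, and have the required values on the sets $\Theta_{n,\tau}$. We claim that for $s\in S$,
\begin{equation}\label{eq:gradient}
\varphi_{n+1}(s(\omega,y))-\varphi_{n+1}(\omega,y)=\bigl(\varphi_n(s\omega)-\varphi_n(\omega)\bigr)\bigl(\beta(y)-\alpha(y)\bigr).
\end{equation}
Write $s(\omega,y)=(s\omega,y')$. If $y'=y$, then \eqref{eq:gradient} is clear. If $y'\neq y$, then the colour of $s$ contains $a_{n+1}$ or $b_{n+1}$, so $s$ does not change level $n$. There are two possibilities.
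\begin{itemize}
\item The gate changes $a_{n+1}$. Then $\omega$ and $s\omega$ lie in $\Theta_{n,0}$, where $\varphi_n=0$. The left side of \eqref{eq:gradient} is $\alpha(y')-\alpha(y)$. This is $0$, since $\alpha$ depends only on the second coordinate.
\item The gate changes $b_{n+1}$. Then $\omega$ and $s\omega$ lie in $\Theta_{n,1}$, where $\varphi_n=1$. The left side is $\beta(y')-\beta(y)$. This is $0$, since $y$ and $y'$ have first coordinate $0$.
\end{itemize}
In both cases the right side is $0$ as well. This proves \eqref{eq:gradient}.

By \eqref{eq:half} and \eqref{eq:gradient}, the sum in the lemma is halved when $n$ increases by $1$. For $n=0$ it is at most $p^2$.
\end{proof}

Fix $k\in\N$ and $\tau\in\{0,1\}$. Call a level \emph{dead} if it is a cut level of order $k$ and sign $\tau$. For $s\in S$, let $s^{(k,\tau)}\in\mathbf{W}$ add the same amounts as $s$, except that it adds nothing at dead levels. The inverses of $s$ and $s^{(k,\tau)}$ subtract the corresponding amounts. At a dead level $n$ we have $\epsilon_n=\one[y_{j_k}=\theta_\tau]$. Hence
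\begin{equation}\label{eq:agree}
s^{\pm1}x=(s^{(k,\tau)})^{\pm1}x\qquad\text{whenever }\pi_{j_k}(x)\notin\Theta_{j_k,\tau}.
\end{equation}

\begin{lemma}[Cutting the network]\label{lem:finite}
The group $L_{k,\tau}=\langle s^{(k,\tau)}:s\in S\rangle$ is finite.
\end{lemma}

\begin{proof}
Draw an arrow from each node to each of its inputs, unless the node lies at a dead level. We first show that directed paths have bounded length. A path visits at most two nodes of each level. It passes from level to level by a \emph{step} $n\to n-1$ or by a \emph{jump} $n\to\sigma(n)$, and it cannot leave a dead level.

The dead levels are the numbers $5m+2+\tau$ with $m+1\equiv2^k\pmod{2^{k+1}}$. So a path makes at most $5\cdot2^{k+1}$ consecutive steps. After its first jump, if there is one, it is at some level $j_l$. If $l\leq k$, then it has at most $j_k$ further moves.

Suppose that $l>k$. The blocks of levels $\{5m,\dots,5m+4\}$ just below $j_l$ are those with $m+1=2^l-i$ for $i=1,2,\dots$. For $1\leq i\leq2^k$, their cut levels have order $\nu(2^l-i)=\nu(i)\leq k$. The block with $i=2^k$ contains a dead level, which the path cannot pass by steps. So the next jump, if there is one, leads to a level at most $j_k$. In all cases the path changes level at most $2(5\cdot2^{k+1}+1)+j_k$ times.

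Define the height of a node to be the length of the longest path starting there. We have shown that heights are bounded. Each $s^{(k,\tau)}$ adds to every coordinate a function of coordinates of smaller height, and so does every element of $L_{k,\tau}$. For each $i$, consider the kernel of the action on the coordinates of height less than $i$. These kernels form a finite normal series of $L_{k,\tau}$ with elementary abelian factors. Thus $L_{k,\tau}$ is a finitely generated solvable group of finite exponent, and it is finite.
\end{proof}

\begin{proposition}\label{prop:amenable}
The group $\Lambda$ is amenable.
\end{proposition}

\begin{proof}
Fix $k$, and put $n=j_k$ and $\delta=2p^22^{-n}$. We construct a non-zero finitely supported function $\eta\colon\Lambda\to\mathbb R$ such that
\begin{equation}\label{eq:almost}
\sum_{s\in S}\sum_{g\in\Lambda}(\eta(sg)-\eta(g))^2\leq36\,\delta\,\|\eta\|_2^2.
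\end{equation}
Since $\delta\to0$ as $k\to\infty$, the regular representation then has almost invariant vectors, which is amenability \cite[Appendix~G]{BHV}.

\smallskip
\emph{Step 1: an almost invariant function on subsets.} The group $\Lambda$ acts on the finite set of all subsets of $\Omega_n$. Let
\[
\mathcal P=\{A\subseteq\Omega_n:\ \Theta_{n,1}\subseteq A,\ A\cap\Theta_{n,0}=\emptyset\}.
\]
Put $\psi=\frac\pi2\varphi_n$, and for $A\subseteq\Omega_n$ define
\[
\zeta(A)=\prod_{\omega\in A}\sin\psi(\omega)\prod_{\omega\notin A}\cos\psi(\omega).
\]
Then $\sum_A\zeta(A)^2=1$, and $\zeta$ vanishes outside $\mathcal P$. For $s\in S$, expanding the product and using Lemma~\ref{lem:energy}, we get
\[
\sum_A\zeta(sA)\zeta(A)=\prod_{\omega}\cos\bigl(\psi(s\omega)-\psi(\omega)\bigr)\geq1-\frac12\sum_\omega\bigl(\psi(s\omega)-\psi(\omega)\bigr)^2\geq1-\delta.
\]
Make $\mathcal P$ into a graph by joining $A$ to $sA$ whenever $s\in S$ and both sets lie in $\mathcal P$. The sums above split over the connected components. So there is a component $\mathcal C$, on which $\zeta$ is not identically zero, such that
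\begin{equation}\label{eq:component}
\sum_{s\in S}\sum_{A\in\mathcal C}\zeta(sA)\zeta(A)\geq18(1-\delta)\sum_{A\in\mathcal C}\zeta(A)^2.
\end{equation}

\smallskip
\emph{Step 2: the component lifts to a finite subset of $\Lambda$.} Fix $A_0\in\mathcal C$. Call a word $w=s_\ell\cdots s_1$ in the letters $S^{\pm1}$ \emph{admissible} if $s_i\cdots s_1A_0\in\mathcal P$ for all $i\leq\ell$. Let $F\subseteq\Lambda$ be the set of elements represented by admissible words, including the empty word. We claim that $F$ is finite.

Let $w$ be admissible. Let $w^{(\tau)}\in L_{k,\tau}$ be the element obtained by replacing each $s\in S$ by $s^{(k,\tau)}$. Take $x\in\Omega$. If $\pi_n(x)\in A_0$, then $\pi_n(s_i\cdots s_1x)$ belongs to the set $s_i\cdots s_1A_0\in\mathcal P$ for each $0\leq i\leq\ell$. So it never belongs to $\Theta_{n,0}$, and \eqref{eq:agree} gives $wx=w^{(0)}x$. If $\pi_n(x)\notin A_0$, then $\pi_n(s_i\cdots s_1x)$ lies outside $s_i\cdots s_1A_0$. So it never belongs to $\Theta_{n,1}$, and $wx=w^{(1)}x$. Thus the transformation $w$ of $\Omega$ is determined by the pair $(w^{(0)},w^{(1)})$. By Lemma~\ref{lem:finite},
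\[
|F|\leq|L_{k,0}|\,|L_{k,1}|<\infty.
\]

\smallskip
\emph{Step 3: lifting the function.} The map $g\mapsto gA_0$ sends $F$ onto $\mathcal C$. For $g\in F$ and $s\in S^{\pm1}$, we have $sg\in F$ if and only if $sgA_0\in\mathcal P$. Hence, if $A$ and $sA$ both lie in $\mathcal C$, then multiplication by $s$ is a bijection between their fibres. As $\mathcal C$ is connected, all fibres have the same size $\mu$.

Put $\eta(g)=\zeta(gA_0)$ for $g\in F$, and $\eta(g)=0$ otherwise. Since $\zeta$ vanishes outside $\mathcal P$, we have $\eta(sg)=\zeta(sgA_0)$ for all $g\in F$ and $s\in S$. Therefore
\[
\|\eta\|_2^2=\mu\sum_{A\in\mathcal C}\zeta(A)^2,\qquad\sum_{g\in\Lambda}\eta(sg)\eta(g)=\mu\sum_{A\in\mathcal C}\zeta(sA)\zeta(A).
\]
Now \eqref{eq:almost} follows from \eqref{eq:component}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
The group $G$ is a closed subgroup of $\mathbf{W}$, so it is pro-$p$. It is infinite by Lemma~\ref{lem:U}. The subgroups $\Lambda\leqslant\Gamma$ are dense by Lemma~\ref{lem:dense}. Assertion $(i)$ follows from Proposition~\ref{prop:amenable}. Assertion $(ii)$ is Proposition~\ref{prop:T} with $D=\F\cdot1$.
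\end{proof}

\section{Proof of Theorem~\ref{thm:embed}}\label{sec:embed}

By Proposition~\ref{prop:T}, it remains to choose $D$ so that $\Gamma_D$ contains $H$. We use the following form of Hall's argument \cite{Hall}.

\begin{lemma}\label{lem:Hall}
Let $g_1,\dots,g_d$ be elements of a group $P$, and let $N>2^{d+1}$. Let $w\in P^{\Z/N\Z}$ take the value $g_i$ at $2^i$ for $1\leq i\leq d$, and the value $1$ elsewhere. For $i\neq j$, the commutator of the translates $w(\,\cdot+2^i)$ and $w(\,\cdot+2^j)$ takes the value $[g_i,g_j]$ at $0$, and the value $1$ elsewhere.
\end{lemma}

\begin{proof}
A point in both supports has the form $2^{i'}-2^i\equiv2^{j'}-2^j$ with $1\leq i',j'\leq d$. Since $N>2^{d+1}$, we get $2^{i'}+2^j=2^{j'}+2^i$ in $\Z$. As $i\neq j$, this forces $i'=i$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $H$ be a countable residually-$p$ group. There is a subgroup $H_1=\langle h_1,h_2\rangle$ of $1+tR$ such that $H$ embeds in the group generated by $[H_1,H_1]$ and the finitary matrices in $1+tR$.
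\end{lemma}

\begin{proof}
Embed $H$ in a product $\prod_{k\geq1}P_k$ of finite $p$-groups. In the wreath product $P_k\wr(\Z/|P_k|\Z)$, the constant function with value $h$ is the commutator of the function $i\mapsto h^i$ with a shift. After replacing each $P_k$ by this wreath product, we may assume that every element of $H$ is a commutator in $\prod_kP_k$. Choose a sequence $v_1,v_2,\dots$ in $\prod_kP_k$ such that every element of $H$ has the form $[v_i,v_j]$ with $i\neq j$.

Let $N_k>2^{k+1}$ be a power of $p$, and let $Q_k=P_k\wr(\Z/N_k\Z)$. Embed $P_k$ in $Q_k$ as the coordinate $0$. Let $w_k\in Q_k$ be the function of Lemma~\ref{lem:Hall} for the $k$-th components of $v_1,\dots,v_k$. Let $u_k\in Q_k$ be the shift. Put $h_1=(w_k)_k$ and $h_2=(u_k)_k$. By Lemma~\ref{lem:Hall}, the group $[H_1,H_1]$ contains an element which agrees with $[v_i,v_j]$ in all components $k\geq\max(i,j)$. Hence
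\[
H\leqslant[H_1,H_1]\cdot\bigoplus_kQ_k.
\]
Each finite $p$-group $Q_k$ has a faithful lower unitriangular representation over $\F$. Their block diagonal sum embeds $\prod_kQ_k$ in $1+tR$, and sends $\bigoplus_kQ_k$ to finitary matrices.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:embed}$]
Take $h_1,h_2$ from Lemma~\ref{lem:two}. For $h\in\{h_1,h_2\}$, write $h-1=tr_h$ with $r_h\in R$. Let $D$ be spanned by $1$ and the six elements $h^{-1}$, $r_h$, $r_hh$. Put $\Gamma_H=\Gamma_D$. This group lies between $\Gamma$ and $G$, and it has property $(\mathrm{T})$ by Proposition~\ref{prop:T}. By Lemma~\ref{lem:dense}, it has a generating set of size $18+15+5\cdot6=63$ which includes $S$.

We have $[e_{i,j}^r,e_{j,l}^{r'}]=e_{i,l}^{rr'}$ for distinct $i,j,l$. Applying this along the cycle of registers shows that $e_{j,0}^r$ and $e_{0,j}^{tr}$ lie in $\Gamma_H$, for $j\in\{1,2\}$ and $r\in D$. So for $h\in\{h_1,h_2\}$, the group $\Gamma_H$ contains
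\[
e_{0,j}^{-(h-1)h}\;e_{j,0}^{-h^{-1}}\;e_{0,j}^{h-1}\;e_{j,0}^{1}.
\]
A direct calculation shows that this element multiplies $\xi_0$ by $h$, multiplies $\xi_j$ by $h^{-1}$, and fixes the other registers.

It follows that for any $g,g'\in H_1$, the group $\Gamma_H$ contains block diagonal matrices of the forms $\mathrm{diag}(g,*,1,1,1)$ and $\mathrm{diag}(g',1,*,1,1)$. Their commutator is $\mathrm{diag}([g,g'],1,1,1,1)$. Thus $[\Gamma_H,\Gamma_H]$ contains $[H_1,H_1]$, acting on the register $\xi_0$. By Lemma~\ref{lem:U}, it also contains all finitary unitriangular matrices on that register. By Lemma~\ref{lem:two}, it contains a copy of $H$.
\end{proof}

\section{Remarks}\label{sec:remarks}

We first justify point $(a)$ of the introduction. In particular, $\Lambda$ is not elementary amenable, unlike the amenable groups in \cite{Mim}.

\begin{proposition}\label{prop:EA}
Let $p$ be any prime. A pro-$p$ group with a dense Kazhdan subgroup and a dense elementary amenable subgroup is finite.
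\end{proposition}

\begin{proof}
Let $\mathcal K$ be the class of pro-$p$ groups with a dense Kazhdan subgroup. It is closed under passing to open subgroups and to continuous quotients, and its members have open Frattini subgroup. Let $\mathcal E$ be the class of groups which have no homomorphism with dense image to an infinite member of $\mathcal K$. It contains the finite groups and the abelian groups. By \cite{Chou}, it suffices to show that $\mathcal E$ is closed under directed unions and extensions.

If a directed union has dense image in $K\in\mathcal K$, then one of its terms maps onto the Frattini quotient of $K$. That term already has dense image. Next, suppose that $\Delta$ has dense image in $K\in\mathcal K$, and that $N$ and $\Delta/N$ lie in $\mathcal E$. Let $\overline N$ be the closure of the image of $N$. Then $K/\overline N$ is finite. So $\overline N$ is open and belongs to $\mathcal K$, and hence it is finite too.
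\end{proof}

As in \cite{Mim}, a wreath product reduces the number of generators to two. In the pro-$p$ setting one has to pass to an open subgroup of the wreath product.

\begin{theorem}\label{thm:two}
Let $p\geq971$ be a prime. There exist an infinite pro-$p$ group $\tilde G$ and $w,u\in\tilde G$ with the following properties.
\begin{enumerate}[$(1)$]
\item The group $\langle w,u\rangle$ is dense and amenable.
\item For every countable residually-$p$ group $H$, there is $w_H\in\tilde G$ such that $\langle w_H,u\rangle$ is dense, has property $(\mathrm{T})$, and contains a copy of $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G'$ be the closed commutator subgroup of $G$. It is open, since $\Gamma$ has finite abelianization. Take generators $\gamma_1,\dots,\gamma_{63}$ of $\Gamma_H$ whose first $18$ terms list $S$ in a fixed order. After multiplying the others by elements of $\Lambda$, we may assume that $\gamma_i\in G'$ for $i>18$.

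Fix a power $N>2^{64}$ of $p$, put $C=\Z/N\Z$, and let $u\in G\wr C$ be the shift. Let $w_H$ be the function of Lemma~\ref{lem:Hall} for $\gamma_1,\dots,\gamma_{63}$, and let $w$ be the one for $\gamma_1,\dots,\gamma_{18}$. The group $\langle w,u\rangle\leqslant\Lambda\wr C$ is amenable. Let $\tilde G$ be its closure.

By Lemma~\ref{lem:Hall}, the group $\langle w_H,u\rangle$ contains each $[\gamma_i,\gamma_j]$, placed at the coordinate $0$. The translates of $w_H$ conjugate that coordinate by all the $\gamma_i$. Hence $\langle w_H,u\rangle$ contains $[\Gamma_H,\Gamma_H]^C$. So it contains $H$. It also has finite index in $\Gamma_H\wr C$, and thus has property $(\mathrm{T})$. In the same way, $\langle w,u\rangle$ contains $[\Lambda,\Lambda]^C$. Therefore both closures contain the infinite group $(G')^C$. Since $w^{-1}w_H\in(G')^C$, the closures coincide.
\end{proof}

\begin{remark}
The size of $p$ is used only in Proposition~\ref{prop:T}, and we have not tried to optimize the bound $971$. We do not know whether Theorem~\ref{thm:main} holds for all primes. For $p=2$ and $p=3$, the estimate $1/\sqrt p$ from Case~2 of that proof is too weak for Theorem~\ref{thm:EJ}, even with three subgroups.
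\end{remark}

\begin{remark}
Since $\Gamma=\Lambda[\Gamma,\Gamma]$, the amenable subgroup $\Lambda$ maps onto every nilpotent quotient of the infinite residually-$p$ Kazhdan group $\Gamma$. In particular, it is dense in the full pro-$p$ completion of $\Gamma$. We do not claim that the induced surjection between the pro-$p$ completions of $\Lambda$ and $\Gamma$ is injective.
\end{remark}

\end{document}
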